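\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ang}{\mathbin{\triangleright}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf\Large Bounded and Faithful Commutator Representations
of Covariant Differential Calculi on Quantum Groups}
\end{center}
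\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\mn
{\bf Abstract:} Schm\"udgen proved that every finite dimensional left-covariant
$\ast$-calculus on a compact quantum group has a faithful commutator
representation $da\mapsto i[F,\pi(a)]$. We show that the commutators can be
chosen bounded if and only if the module of left-invariant forms is unitary,
and that the calculus then comes from the maximal quantum subgroup of Kac type.
For the $q$-deformation $G_q$ of a simply connected compact Lie group we list
these calculi, and we prove that no spectral triple with faithful $\pi$
represents a finite dimensional left-covariant calculus. We also decide when
the canonical central element of a bicovariant calculus $\Gamma_{v,\zeta}$ gives
a faithful representation. This is done for all weakly finite coquasitriangular
Hopf algebras and for all compact ones with real $r$-form, without any
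genericity or factorizability assumption.

\bn
{\bf 0. Introduction}\\
A first order differential calculus (FODC) on a quantum group in the sense of
Woronowicz [W] is an algebraic object. In Connes' approach [C] the differentials
are commutators of operators. Schm\"udgen [S2] related the two by the following
results. First, each finite dimensional left-covariant $\ast$-calculus on a
compact quantum group algebra (CQG algebra) $\A$ has a faithful commutator
representation
\begin{equation}\label{tau}
\tau(a\,db)=i\pi(a)[F,\pi(b)],\qquad a,b\in\A,
\end{equation}
([S2], Corollary 3). Second, for the bicovariant calculi $\Gamma_{v,\zeta}$ on
$SL_q(n{+}1)$, $O_q(n)$ and $Sp_q(2n)$ with transcendental $q$, a central
element $C_{v,\zeta}$ of the quantum tangent space can serve as $F$
([S2], Theorem 5 and Corollary 8). In this paper both results are strengthened.

The commutators constructed in [S2] are unbounded in general, whereas a spectral
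triple requires bounded ones. It was shown in [S1], Theorem 3, that this cannot
be repaired for the $3D$- and $4D_\pm$-calculi on $SU_q(2)$. We know of no
general criterion in the literature. Our main result supplies one, for all CQG
algebras and all finite dimensional left-covariant $\ast$-calculi: a faithful
representation with bounded commutators exists if and only if the right
$\A$-module of left-invariant forms has an invariant scalar product (Theorem 5).
The key step is that every finite dimensional uniformly bounded representation
of a discrete quantum group is unitarizable (Proposition 3). For Kac algebras
this circle of questions is treated in [D] and [BY], and for contractive
representations in [KY]. The statement is false in infinite dimensions, see [KY].

It follows that bounded commutators can only differentiate along the maximal
quantum subgroup of Kac type. For $G_q$ this gives a complete list of the calculi
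in question (Corollary 7), and it rules out spectral triples with faithful $\pi$
(Corollary 9). On an arbitrary CQG algebra which is not of Kac type, it rules out
spectral triples in which only scalars commute with $F$, and also those based on
the regular representation (Theorem 8). Whether it rules out all spectral triples
with faithful $\pi$ on every such algebra is left open.

The second result of [S2] rests on the classification in [HS]. For standard
quantum groups of all types, bicovariant calculi were classified by Baumann and
Schmitt [BS]; see also Majid [M]. Building on [BS], Lee [L] proved that every
finite dimensional bicovariant $\ast$-calculus on $G_q$ is induced by a central
hermitean functional. By Lemma 1 below this amounts to a faithful commutator
representation. These classifications depend on factorizability. We do not
classify calculi, but we show that the faithfulness theorem for
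$\Gamma_{v,\zeta}$ needs neither factorizability nor any condition on $q$. Under
a mild hypothesis on the Hopf algebra, $\Gamma_{v,\zeta}$ is irreducible or zero
whenever $v$ is irreducible, and there is an exact criterion for the faithfulness
of $C_{v,\zeta}$ for every $v$ (Theorem 12). The proof uses a freeness argument of
Skryabin [Sk]. Section 5 contains three examples which mark the limits of these
results.

\bn
{\bf 1. Preliminaries}\\
Algebras are complex and unital. Throughout, $\A$ is a Hopf algebra with bijective
antipode $S$ and counit $\eps$. For a linear functional $X$ on $\A$ we write
$X\ang a=a_{(1)}X(a_{(2)})$. We call $X$ {\it central} if
$X(a_{(1)})a_{(2)}=a_{(1)}X(a_{(2)})$ for all $a\in\A$.

Let $\Gamma$ be a left-covariant FODC over $\A$; see [KS], 14.1, for the following
facts. Put $\omega(a)=S(a_{(1)})da_{(2)}$. The space $\M=\omega(\A)$ of
left-invariant forms is a right $\A$-module under $m\cdot a=S(a_{(1)})ma_{(2)}$.
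Multiplication $\A\otimes\M\to\Gamma$ is bijective, and
\begin{equation}\label{omega}
da=a_{(1)}\omega(a_{(2)}),\qquad
\omega(ab)=\eps(a)\omega(b)+\omega(a)\cdot b .
\end{equation}
The quantum tangent space $\T$ is the dual of $\M$. We regard its elements also as
functionals on $\A$, by $X(a)=X(\omega(a))$. The dimension of $\Gamma$ is that of
$\M$. If $\omega_1,\dots,\omega_n$ is a basis of $\M$, then
$\omega_k\cdot a=\sum_jf^k_j(a)\omega_j$ defines a homomorphism
$f:\A\to M_n(\C)$.

A homomorphism $\pi$ of $\A$ into some algebra, together with an element $F$ of
that algebra, is an {\it algebraic commutator representation} of $\Gamma$ if
(\ref{tau}) defines a linear map $\tau$ on $\Gamma$. By the Leibniz rule $\tau$ is
then a bimodule map. The representation is {\it faithful} if $\tau$ is injective.
Let $\rho$ denote the action of $\A$ on itself by left multiplication. In pairs
such as $(\rho,X)$, the functional $X$ stands for the operator $X\ang$ on $\A$.
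The next lemma is close to the construction of centrally generated calculi in [M].

\mn
{\bf Lemma 1.} {\it For $X\in\T$ the pair $(\rho,X)$ is an algebraic commutator
representation of $\Gamma$, with
$$
\tau_X(am)\,b=i\,ab_{(1)}X(m\cdot b_{(2)}),\qquad a,b\in\A,\ m\in\M .
$$
Its kernel is $\A\,\cN_X$, where $\cN_X=\{m\in\M: X(m\cdot\A)=0\}$.}

\mn
{\bf Proof.} The formula defines a left $\A$-linear map on $\Gamma\cong\A\otimes\M$.
By (\ref{omega}),
$$
\tau_X(da)b=i\,a_{(1)}b_{(1)}\big(X(a_{(2)}b_{(2)})-\eps(a_{(2)})X(b_{(2)})\big)
=i\big(X\ang(ab)-a(X\ang b)\big).
$$
Clearly $\A\,\cN_X\subseteq\ker\tau_X$. Let $\gamma=\sum_la_lm_l$ with linearly
independent $a_l$. Then
$(\tau_X(\gamma)b_{(2)})S^{-1}(b_{(1)})=i\sum_la_lX(m_l\cdot b)$. So
$\tau_X(\gamma)=0$ forces $m_l\in\cN_X$ for all $l$.\qed

\medskip
Now let $\A$ be a CQG algebra with Haar state $h$ and GNS representation $\pi_h$
on $L^2(\A)\supseteq\A$. We use the following facts from [KS], Chapter 11, and
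[NT1], Chapter 1. To each unitary corepresentation $u=(u_{ij})_{i,j\le N}$ belongs
a positive invertible matrix $Q=Q_u$ with $S^2(u)=QuQ^{-1}$ and
$\Tr Q=\Tr Q^{-1}$. It is compatible with direct sums and tensor products. We
always take $Q=\mathrm{diag}(Q_1,\dots,Q_N)$. The matrix
$$
u^c_{ij}=(Q_i/Q_j)^{1/2}u_{ij}^\ast
$$
is a unitary corepresentation with $Q_{u^c}=Q^{-1}$. In particular,
\begin{equation}\label{unit}
\sum_iu_{ij}^\ast u_{ij}=1,\qquad \sum_ju_{ij}u_{ij}^\ast=1,\qquad
\sum_iQ_iu_{ij}u_{ij}^\ast=Q_j .
\end{equation}
For irreducible $u$ the orthogonality relations read
\begin{equation}\label{schur}
h(u_{ij}^\ast u_{kl})=\delta_{ik}\delta_{jl}\frac{Q_i^{-1}}{\Tr Q},\qquad
h(u_{ij}u_{kl}^\ast)=\delta_{ik}\delta_{jl}\frac{Q_j}{\Tr Q}.
\end{equation}
Thus $L^2(\A)$ is the orthogonal sum of the spans of the rows of the irreducible
$u$, and on such a span $X\ang$ is unitarily equivalent to the matrix
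$X(u)=(X(u_{ij}))$. Hence $X\ang$ is bounded if $\sup_u\|X(u)\|<\infty$. It is
essentially self-adjoint on $\A$ if $X=X^\ast$, where
$X^\ast(a)=\overline{X(S(a)^\ast)}$. The algebra $\A$ is of {\it Kac type} if
$S^2=\id$.

Every $\ast$-representation of $\A$ acts by bounded operators. A {\it commutator
representation} of $\Gamma$ consists of a $\ast$-representation $\pi$ on a Hilbert
space $\Hh\neq0$ and a symmetric operator $F$ with dense $\pi(\A)$-invariant domain
$\D$, such that (\ref{tau}) is well defined on $\D$. In [S2] one also requires
$F\D\subseteq\D$. The representations constructed below satisfy this, and the
obstructions are proved without it. We call $(\pi,F)$ {\it bounded} if all
commutators $[F,\pi(a)]$ are bounded. In that case $\tau$ is a bimodule map into
$B(\Hh)$. A bounded pair is a {\it spectral triple} if the closure of $F$ is
self-adjoint with compact resolvent.

\bn
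{\bf 2. Bounded commutator representations of left-covariant FODC}\\
In this and the next section $\A$ is a CQG algebra. We first remove the
restriction on the dimension from [S2], Corollary 3.

\mn
{\bf Proposition 2.} {\it Every left-covariant $\ast$-calculus over $\A$ has a
faithful commutator representation in which $\pi$ is a multiple of $\pi_h$, and
$F$ is essentially self-adjoint and leaves its domain invariant.}

\mn
{\bf Proof.} Since $\omega(a)^\ast=-\omega(S(a)^\ast)$, the space $\T$ is
$\ast$-invariant. Let $\X$ be a basis of $\T$ consisting of hermitean functionals.
On the algebraic direct sum $\D=\bigoplus_{X\in\X}\A$ put $\pi=\bigoplus\pi_h$ and
$F=\bigoplus X\ang$. We have $\bigcap_{X\in\X}\cN_X=0$, so Lemma 1 applies.\qed

\medskip
A finite dimensional right $\A$-module is called {\it unitary} if it has a scalar
product with $\langle m\cdot a,m'\rangle=\langle m,m'\cdot a^\ast\rangle$.
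Equivalently, its matrix representation $f$ is similar to a $\ast$-representation.
We write $f(u)$ for the block matrix $(f(u_{ij}))$.

\mn
{\bf Proposition 3.} {\it Let $f:\A\to M_n(\C)$ be a homomorphism such that
$\|f(u)\|\le c$ for all unitary corepresentations $u$. Then $f$ is similar to a
$\ast$-representation.}

\mn
{\bf Proof.} The map $g(a)=f(a^\ast)^\ast$ is also a homomorphism. It suffices to
find a positive invertible matrix $P$ with $f(a)P=Pg(a)$ for all $a$, for then
$P^{-1/2}fP^{1/2}$ is a $\ast$-representation. Choose $u$ so large that the pairs
$(f(u_{ij}),g(u_{ij}))$ span the range of $(f,g)$. Put $p_i=Q_i/\Tr Q$, and for
$\alpha=(i,j)$ put
$$
K_\alpha=p_i^{1/2}f(u_{ij}),\qquad G_\alpha=p_i^{1/2}g(u_{ij}).
$$
For a word $w=\alpha_1\cdots\alpha_r$ let $K_w=K_{\alpha_1}\cdots K_{\alpha_r}$,
and define $G_w$ likewise. Such a word is a pair $(\mathbf i,\mathbf j)$ of
multi-indices. With $z=u^{\otimes r}$ and $p_{\mathbf i}=p_{i_1}\cdots p_{i_r}$ we
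have
$$
K_w=p_{\mathbf i}^{1/2}f(z_{\mathbf{ij}}),\qquad
G_w^\ast=p_{\mathbf i}^{1/2}f(z_{\mathbf{ij}}^\ast)
=p_{\mathbf j}^{1/2}f(z^c_{\mathbf{ij}}).
$$
Therefore $\sum_{|w|=r}K_wK_w^\ast$ is a convex combination of diagonal blocks of
$f(z)f(z)^\ast$, and $\sum_{|w|=r}G_wG_w^\ast$ is a convex combination of diagonal
blocks of $f(z^c)^\ast f(z^c)$. Together with the unitarity of $z$ this gives, for
all $r$,
\begin{equation}\label{words}
\sum_{|w|=r}K_wK_w^\ast\le c^2,\qquad \sum_{|w|=r}G_wG_w^\ast\le c^2,\qquad
\sum_{|w|=r}K_wG_w^\ast=1 .
\end{equation}
The positive matrices $Z_r=\sum_{|w|=r}G_wG_w^\ast$ and
$Y_r=\sum_{|w|=r}K_w^\ast K_w$ have trace at most $nc^2$. Let $Z$ and $Y$ be limit
points of their Ces\`aro means. Then
\begin{equation}\label{fix}
\sum_\alpha G_\alpha ZG_\alpha^\ast=Z,\qquad \sum_\alpha K_\alpha^\ast YK_\alpha=Y .
\end{equation}

We show that $Z$ and $Y$ are invertible. For a unit vector $\xi$, (\ref{words}) and
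the Cauchy--Schwarz inequality give
$$
1=\sum_{|w|=r}\langle G_w^\ast\xi,K_w^\ast\xi\rangle\le c\,\langle Z_r\xi,\xi\rangle^{1/2}.
$$
Hence $Z\ge c^{-2}$. By (\ref{fix}), $\ker Y$ is invariant under all $K_\alpha$. So
it is invariant under $f(\A)$, and in particular under all $G_w^\ast$. Let $e$ be the
orthogonal projection onto $\ker Y$, and suppose that $\xi\in\ker Y$ is a unit vector.
Then $\xi=\sum_{|w|=r}K_weG_w^\ast\xi$, and therefore
$$
1\le\Big(\sum_{|w|=r}\|K_we\|^2\Big)\Big(\sum_{|w|=r}\|G_w^\ast\xi\|^2\Big)
\le c^2\Tr(eY_r).
$$
This yields $\Tr(eY)\ge c^{-2}$, which is absurd.

The last step follows the usual treatment of fixed points of a completely positive
map with a faithful invariant state. Put $P=Z^{-1}$ and
$D_\alpha=K_\alpha-PG_\alpha P^{-1}$. By (\ref{words}) and (\ref{fix}),
$$
\sum_\alpha D_\alpha PD_\alpha^\ast=\sum_\alpha K_\alpha PK_\alpha^\ast-2P+PZP
=\sum_\alpha K_\alpha PK_\alpha^\ast-P .
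$$
The functional $\Tr(Y\,\cdot\,)$ vanishes on the right hand side by (\ref{fix}).
Since $Y$ and $P$ are positive and invertible, all $D_\alpha$ vanish. By the choice of
$u$ we get $f(a)P=Pg(a)$ for all $a\in\A$.\qed

\mn
{\bf Lemma 4.} {\it Let $(\pi,F)$ be a bounded commutator representation of a finite
dimensional left-covariant FODC. Then the quotient module $\tau(\M)$ of $\M$ is
unitary.}

\mn
{\bf Proof.} Let $\Omega_1,\dots,\Omega_m$ be a basis of $\tau(\M)\subseteq B(\Hh)$,
and let $\tilde f$ be the corresponding matrix representation. Thus
$\pi(S(a_{(1)}))\Omega_k\pi(a_{(2)})=\sum_j\tilde f^k_j(a)\Omega_j$. For a unitary
corepresentation $u$ and $U=(\pi(u_{ij}))$ this reads
$$
U^\ast(1\otimes\Omega_k)U=\sum_j\tilde f^k_j(u)\otimes\Omega_j .
$$
Choose bounded functionals $\psi_j$ on $B(\Hh)$ with $\psi_j(\Omega_k)=\delta_{jk}$.
Since $\|\id\otimes\psi_j\|=\|\psi_j\|$, we obtain
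$\|\tilde f^k_j(u)\|\le\|\psi_j\|\,\|\Omega_k\|$ for every $u$. Now apply
Proposition 3.\qed

\mn
{\bf Theorem 5.} {\it For a finite dimensional left-covariant $\ast$-calculus
$\Gamma$ over a CQG algebra the following are equivalent.\\
(i) $\Gamma$ has a faithful bounded commutator representation.\\
(ii) The module $\M$ of left-invariant forms is unitary.\\
(iii) The norms $\|f(u)\|$ are bounded as $u$ runs through the unitary
corepresentations.\\
(iv) The representation constructed in Proposition 2 is bounded.}

\mn
{\bf Proof.} Lemma 4 gives (i)$\Rightarrow$(ii). A $\ast$-representation maps $u$ to a
unitary, so (ii)$\Rightarrow$(iii). Assume (iii). Then the operators $f^k_j\ang$ are
bounded on $L^2(\A)$. By Lemma 1 we have
$\tau_X(\omega_k)=i\sum_jX(\omega_j)\,f^k_j\ang$. Since $\X$ is finite and the
$\omega_k$ generate $\Gamma$ as a left module, (iv) follows. Finally,
(iv)$\Rightarrow$(i) is clear.\qed

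\medskip
Condition (ii) is very restrictive unless $\A$ is of Kac type. Let $\J$ be the ideal
generated by the elements $S^2(a)-a$. Equivalently, $\J$ is generated by all $u_{ij}$
with $Q_i\ne Q_j$. It is a Hopf $\ast$-ideal, and the quotient map $\phi:\A\to\A/\J$
describes the maximal quantum subgroup of Kac type [So]. We shall twice use the
following remark.

\mn
$(\ast)$ {\it If $(t_{ij})$ is doubly stochastic and $\sum_iQ_it_{ij}=Q_j$ for all $j$,
then $t_{ij}=0$ whenever $Q_i\ne Q_j$.}

\mn
Indeed, expanding the square shows that $\sum_{i,j}t_{ij}(Q_i-Q_j)^2=0$.

The first assertion of the next proposition is due to So{\l}tan [So]. The second one
is known for Gaussian cocycles [FFS].

\mn
{\bf Proposition 6.} {\it Let $f:\A\to M_n(\C)$ be a $\ast$-representation. Let $X$ be
a linear map from $\A$ to the row vectors in $\C^n$ such that
$X(ab)=\eps(a)X(b)+X(a)f(b)$. Then $f(\J)=0$ and $X(\J)=0$.}

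\mn
{\bf Proof.} By (\ref{unit}), the remark $(\ast)$ applies to
$t_{ij}=n^{-1}\Tr f(u_{ij}^\ast u_{ij})$. Hence $f(\J)=0$.

Let $I$ and $I'$ be the sets of indices belonging to two eigenvalues
$\lambda\ne\mu$ of $Q$. Put
$$
s(I,I')=\sum_{i\in I,\,j\in I'}\|X(u_{ij})\|^2,\qquad
\bar s(I,I')=\sum_{i\in I,\,j\in I'}\|X(u_{ij}^\ast)\|^2 .
$$
We have $X(1)=0$. Applying $X$ to $\sum_ku_{ik}u_{jk}^\ast=\delta_{ij}$ gives
$$
X(u_{ji}^\ast)=-\sum_{k\in I'}X(u_{ik})f(u_{jk})^\ast,\qquad i\in I,\ j\in I'.
$$
The block matrix $(f(u_{jk})^\ast)_{k,j\in I'}$ is unitary, because $f(u)$ is block
diagonal with respect to the eigenspaces of $Q$. Hence $s(I,I')=\bar s(I',I)$. The
same identity for $u^c$, with $I$ and $I'$ interchanged, reads
$$
(\mu/\lambda)\,\bar s(I',I)=(\lambda/\mu)\,s(I,I').
$$
Thus $s(I,I')=0$. Now $\eps$, $f$ and $X$ all vanish on the generators of $\J$, and
the cocycle identity gives $X(\J)=0$.\qed

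\medskip
Let $G$ be a simply connected compact Lie group with maximal torus $T$, and let
$\mathfrak t$ be the Lie algebra of $T$. For $0<q<1$ let $\cO(G_q)$ be the CQG algebra
of the standard $q$-deformation. By [T], Lemma 4.10, we have $\cO(G_q)/\J=\cO(T)$. So
the evaluations $\mathrm{ev}_t$, $t\in T$, and the elements of $\mathfrak t$ are
functionals on $\cO(G_q)$.

\mn
{\bf Corollary 7.} {\it A finite dimensional left-covariant $\ast$-calculus over
$\cO(G_q)$ has a faithful bounded commutator representation if and only if
$$
\T=\mathfrak s_\C\oplus\Lin\{\mathrm{ev}_t-\eps:\ t\in\Sigma\}
$$
for a real subspace $\mathfrak s\subseteq\mathfrak t$ and a finite set
$\Sigma=\Sigma^{-1}\subseteq T\setminus\{1\}$.}

\mn
{\bf Proof.} Suppose that $\M$ is unitary. By Proposition 6, the module $\M$ and the
map $\omega$ factor through $\cO(T)$. So $\M$ is a direct sum of one-dimensional
modules given by points $t\in T$. Accordingly, $\T$ is spanned by functionals $X$ on
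$\cO(T)$ with $X(ab)=\eps(a)X(b)+X(a)b(t)$. For $t=1$ this means
$X\in\mathfrak t_\C$. For $t\ne1$, the identity $X(ab)=X(ba)$ shows that $X$ is a
multiple of $\mathrm{ev}_t-\eps$. The conditions on $\mathfrak s$ and $\Sigma$ express
$\T^\ast=\T$. Conversely, for such $\T$ the matrix $f$ is diagonal with
$\ast$-characters as entries. The assertion now follows from Theorem 5.\qed

\bn
{\bf 3. Spectral triples}\\
Let $\B=\{b\in\A:\ b_{(1)}\otimes\phi(b_{(2)})=b\otimes1\}$. This $\ast$-subalgebra is
the algebra of the quotient space by the maximal quantum subgroup of Kac type.

\mn
{\bf Theorem 8.} {\it Let $(\pi,F)$ be a bounded commutator representation of a finite
dimensional left-covariant FODC over a CQG algebra $\A$. Then $[F,\pi(b)]=0$ for all
$b\in\B$. Moreover:\\
(i) If $[F,\pi(a)]=0$ holds only for $a\in\C1$, then $\A$ is of Kac type.\\
(ii) If $(\pi,F)$ is a spectral triple and $\pi$ is contained in a multiple of
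$\pi_h$, then $\A$ is of Kac type.\\
(iii) If $(\pi,F)$ is a spectral triple and $\A/\J$ is the group algebra of a discrete
group, then $\pi(\J)=0$.}

\mn
{\bf Proof.} By Lemma 4, (\ref{omega}) and Proposition 6, the map $\tau\circ\omega$
vanishes on $\J$. It also vanishes at $1$. Hence
$i[F,\pi(b)]=\pi(b_{(1)})\tau(\omega(b_{(2)}))=0$ for $b\in\B$.

Let $u$ be a unitary corepresentation, and let $e_\lambda$ be the spectral projection
of $Q$ for an eigenvalue $\lambda$ of multiplicity $n_\lambda$. Since $\phi(u)$
commutes with $e_\lambda$, the projection $P_\lambda=ue_\lambda u^\ast$ has its entries
in $\B$.

(i): The entries of $P_\lambda$ are scalars. Applying $\eps$ we get
$P_\lambda=e_\lambda$. So $u$ commutes with $Q$, that is, $S^2(u)=u$.

For (ii) and (iii), let $\Hh_0\ne0$ be an eigenspace of the closure of $F$. It has
finite dimension $m$ and is invariant under $\pi(\B)$.

(ii): The representation $\sigma$ of $\B$ on $\Hh_0$ extends to a normal representation
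of the von Neumann algebra $\pi_h(\B)''$. This algebra is the direct sum of the kernel
of the extension and a finite dimensional algebra, and $h$ is faithful on it. Hence
$\Tr\circ\,\sigma\le\kappa h$ for some constant $\kappa$.

Let $u$ be irreducible of size $N$. By (\ref{unit}) we have
$\sum_iQ_i(P_\lambda)_{ii}=\lambda n_\lambda1$, so the projection
$(\id\otimes\sigma)(P_\lambda)$ is not zero. Let $\sum_{s=1}^m\xi_s\otimes\eta_s$ be a
unit vector in its range, where $(\eta_s)$ is an orthonormal basis of $\Hh_0$. Then
$\|\xi_s\|^2\ge1/m$ for some $s$. Using (\ref{schur}) and $\Tr Q\ge N$ we obtain
$$
\frac1m\le\|(\id\otimes\Tr\circ\,\sigma)(P_\lambda)\|
\le\kappa\|(\id\otimes h)(P_\lambda)\|
=\kappa\,\frac{\lambda n_\lambda}{\Tr Q}\le\kappa\lambda .
$$
If $\A$ is not of Kac type, then some $Q_u$ has an eigenvalue $\lambda_0<1$. For every
$r$, the eigenvalue $\lambda_0^r$ then occurs for an irreducible component of
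$u^{\otimes r}$. This contradicts the last inequality.

(iii): Let $\A/\J=\C\Lambda$. Then $\A$ is graded by the subspaces
$$
\A_g=\{a\in\A:\ a_{(1)}\otimes\phi(a_{(2)})=a\otimes g\},\qquad g\in\Lambda,
$$
and we have $\A_g^\ast=\A_{g^{-1}}$ and $\A_1=\B$. Since $\phi(u)$ commutes with $Q$,
we may choose each $u$ so that $\phi(u)=\mathrm{diag}(g_1,\dots,g_N)$ as well. Then
$u_{ij}\in\A_{g_j}$. Every element of $\Lambda$ occurs as some $g_j$, because $\phi$ is
onto.

Put $V_g=\Lin\,\pi(\A_g)\Hh_0$, so that $V_1=\Hh_0$. The third relation in (\ref{unit})
shows that $\A_{g_j}=\sum_iu_{ij}\B$, and the first one shows that $V_{g_j}\ne0$. Hence
$m(g)=\dim V_g$ is a positive integer for every $g$. The operator $\pi(u_{ij})$ maps
$V_{g_j^{-1}g}$ to $V_g$, and its adjoint maps $V_g$ back. Let $t_{ij}(g)$ be the square
of the Hilbert--Schmidt norm of this restriction. Taking traces in (\ref{unit}) gives
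$$
\sum_it_{ij}(g)=m(g_j^{-1}g),\qquad \sum_jt_{ij}(g)=m(g),\qquad
\sum_iQ_it_{ij}(g)=Q_j\,m(g).
$$
The first two equations yield $\sum_jm(g_j^{-1}g)=Nm(g)$. Choose $g$ with $m(g)$
minimal. Then $m(g_j^{-1}g)=m(g)$ for all $u$ and $j$, so the function $m(\cdot)$ is
constant. Therefore $(\ast)$ applies to $t_{ij}(g)/m$ for every $g$. Taking $g=g_j$ we
see that $\pi(u_{ij})\Hh_0=0$ whenever $Q_i\ne Q_j$. The eigenspaces span a dense
subspace of $\Hh$, so $\pi(\J)=0$.\qed

\medskip
Since $\cO(T)$ is a group algebra, part (iii) gives the following extension of the
result of [S1] on spectral triples.

\mn
{\bf Corollary 9.} {\it If a spectral triple $(\pi,F)$ over $\cO(G_q)$ is a commutator
representation, faithful or not, of a finite dimensional left-covariant FODC, then
$\pi$ factors through the commutative algebra $\cO(T)$.}

\bn
{\bf 4. Commutator representations of bicovariant FODC on coquasitriangular Hopf
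algebras}\\
In this section $\A$ is a coquasitriangular Hopf algebra with universal $r$-form $\br$
([KS], 10.1). Thus $\br(S(a)\otimes S(b))=\br(a\otimes b)$ and
\begin{gather*}
\br(ab\otimes c)=\br(a\otimes c_{(1)})\br(b\otimes c_{(2)}),\qquad
\br(a\otimes bc)=\br(a_{(1)}\otimes c)\br(a_{(2)}\otimes b),\\
\br(a_{(1)}\otimes b_{(1)})a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\br(a_{(2)}\otimes b_{(2)}).
\end{gather*}
We assume that one of the following two conditions holds.

\mn
(a) $\A$ is {\it weakly finite}, that is, every one-sided inverse of a square matrix
over $\A$ is two-sided.

\noindent
(b) $\A$ is a CQG algebra and $\br$ is real, that is,
$\overline{\br(a\otimes b)}=\br(b^\ast\otimes a^\ast)$.

\mn
Condition (a) holds for every Noetherian algebra. So it covers $\cO(SL_q(n))$ for all
$q\ne0$, and the quantized coordinate algebras of all types when $q$ is not a root of
unity ([BG], I.2 and I.8). Condition (b) covers the compact forms considered in [S2]
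for all $q>0$. We do not know whether the assumption can be dropped altogether.

Fix a matrix corepresentation $v=(v^k_j)$ of size $n$ and a central character $\zeta$.
Define matrices
\begin{gather*}
\lambda^+(a)=(\br(a\otimes v^k_j)),\qquad \lambda^-(a)=(\br(v^k_j\otimes a)),\\
\ell(a)=\lambda^-(a_{(1)})\lambda^+(a_{(2)}),\qquad
\ell_\zeta(a)=\zeta(a_{(1)})\ell(a_{(2)}).
\end{gather*}
The entries of $\ell$ are the functionals $l^k_j$ of [S2], Section 3. The bicovariant
FODC $\Gamma_{v,\zeta}$ is the calculus whose quantum tangent space $\T_{v,\zeta}$ is
spanned by the entries of $\ell_\zeta-\eps(\cdot)1$. Its canonical element is
$$
C_{v,\zeta}(a)=\Tr\big(A(\ell_\zeta(a)-\eps(a)1)\big),\qquad
A^j_k=\sum_s\br(S^2(v^j_s)\otimes v^s_k).
$$
By [KS], Proposition 10.3, the matrix $A$ is invertible and $Av=S^2(v)A$.

For any bicovariant FODC, $\M$ is a right comodule with
$\delta(\omega(a))=\omega(a_{(2)})\otimes S(a_{(1)})a_{(3)}$. Writing
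$\delta(m)=m_{(0)}\otimes m_{(1)}$, we have
$\delta(m\cdot b)=m_{(0)}\cdot b_{(2)}\otimes S(b_{(1)})m_{(1)}b_{(3)}$. A subspace which
is both a submodule and a subcomodule will be called {\it invariant}. A nonzero FODC is
{\it irreducible} if $0$ and $\M$ are the only invariant subspaces. An element $C\in\T$
is central if and only if $C(m_{(0)})m_{(1)}=C(m)1$ for all $m\in\M$. In that case
$$
C(m_{(0)}\cdot b)\,m_{(1)}=b_{(1)}C(m\cdot b_{(2)})S(b_{(3)}).
$$
Hence {\it for central $C$ the space $\cN_C$ of Lemma 1 is invariant}.

We equip $M_n(\C)$ with the action and coaction
$$
x\cdot b=\zeta(b_{(1)})\lambda^-(b_{(2)})\,x\,\lambda^+(b_{(3)}),\qquad
\delta(x)=v(x\otimes1)v^{-1}.
$$
The first formula is a right action, because $\lambda^+$ is multiplicative and
$\lambda^-$ is antimultiplicative. The coaction is an algebra homomorphism. The identity
$Av=S^2(v)A$ shows that $\Tr(Ax_{(0)})x_{(1)}=\Tr(Ax)1$. Put
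$\cL=\ell(\A)=\ell_\zeta(\A)$.

\mn
{\bf Lemma 10.} {\it The map $\omega(a)\mapsto\ell_\zeta(a)-\eps(a)1$ identifies the
module and comodule $\M$ of $\Gamma_{v,\zeta}$ with an invariant subspace of $\cL$. The
space $\cL$ is an invariant unital subalgebra of $M_n(\C)$, and each invariant subspace
of $\cL$ is a left ideal of $\cL$. The functional $C_{v,\zeta}$ is central.}

\mn
{\bf Proof.} The map is well defined and injective by the definition of $\T_{v,\zeta}$.
It is a module map, since $\ell_\zeta(a)=1\cdot a$. The commutation rule for $\br$ gives
$$
\lambda^+(a_{(1)})a_{(2)}v=v\,a_{(1)}\lambda^+(a_{(2)}),\qquad
\lambda^-(a_{(1)})\,v\,a_{(2)}=a_{(1)}v\,\lambda^-(a_{(2)}).
$$
Hence $\ell(a_{(1)})a_{(2)}v=a_{(1)}v\,\ell(a_{(2)})$, that is,
$\delta(\ell(a))=\ell(a_{(2)})\otimes S(a_{(1)})a_{(3)}$. The same holds for
$\ell_\zeta$, as $\zeta$ is central. So the map is a comodule map, $\cL$ is invariant,
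and $C_{v,\zeta}$ is central.

The map $b\mapsto\zeta(b_{(1)})b_{(2)}$ is an automorphism of the algebra $\A$. Therefore
the invariant subspaces do not depend on $\zeta$, and we may take $\zeta=\eps$. The rules
for $\br$ give
$x_{(0)}\br(S(b)\otimes x_{(1)})=\lambda^+(S(b_{(1)}))\,x\,\lambda^+(b_{(2)})$. Thus
$x\cdot b=\ell(b_{(1)})x_{(0)}\br(S(b_{(2)})\otimes x_{(1)})$. Inverting this relation we
get
$$
\ell(b)\,x=(x_{(0)}\cdot b_{(1)})\,\br(b_{(2)}\otimes x_{(1)}).
$$
So $\cL I\subseteq I$ for every invariant subspace $I$, including $I=\cL$.\qed

\mn
{\bf Proposition 11.} {\it If $v$ is irreducible, then $0$ and $\cL$ are the only
invariant subspaces of $\cL$.}

\mn
{\bf Proof.} Let $W$ be the space of row vectors, with coaction
$\delta(\eta)=\eta v^{-1}$. It is an irreducible comodule and a faithful right
$\cL$-module, and $\delta(\eta x)=\delta(\eta)\delta(x)$. Consequently,
\begin{equation}\label{WI}
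WI=W\quad\text{for every nonzero subcomodule } I\subseteq\cL .
\end{equation}
Let $I\ne0$ be invariant. By Lemma 10 it is a left ideal of $\cL$.

In case (b) we may assume that $v$ is unitary. Then $(l^k_j)^\ast=l^j_k$ (see the proof
of Lemma 6 in [S2]), which means that $\ell(a)^\ast=\ell(S(a)^\ast)$. So $\cL$ is a
$\ast$-subalgebra of $M_n(\C)$, and $I=\cL e$ for an idempotent $e$. By (\ref{WI}) we
have $We=W$. Hence $e=1$ and $I=\cL$.

In case (a) we show that some power $W^t$ is a free $\cL$-module. The argument is taken
from [Sk], Section 3. Let $d_\nu$ be the dimensions of the simple right $\cL$-modules,
and let $a_\nu$ be their multiplicities in $W/W\,\mathrm{rad}\,\cL$. Write
$\max_\nu a_\nu/d_\nu=s/t$ with positive integers $s,t$. Let $\mathfrak p$ be the
annihilator of a simple module at which the maximum is attained. Since
$ta_\nu\le sd_\nu$ for all $\nu$, Nakayama's lemma provides $s$ generators
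$e=(e_1,\dots,e_s)$ of $W^t$. By a count of dimensions, their images form a basis of
$W^t/W^t\mathfrak p$ over $\cL/\mathfrak p$. Let $\cR$ be the two-sided ideal generated by
the entries of all columns $x\in\cL^s$ with $ex=0$. Then $\cR\subseteq\mathfrak p$.

Both $e$ and $\delta(e)$ generate the right $\cL\otimes\A$-module $W^t\otimes\A$, because
$\eta\otimes1=\delta(\eta_{(0)})(1\otimes S(\eta_{(1)}))$. So $\delta(e)=eH$ and
$e=\delta(e)H'$ for some $H,H'\in M_s(\cL\otimes\A)$. From $e(HH'-1)=0$ we get
$HH'\equiv1$ modulo $\cR\otimes\A$. The algebra $(\cL/\cR)\otimes\A$ embeds in a matrix
algebra over $\A$, so (a) gives $H'H\equiv1$. If $ex=0$, then $eH\delta(x)=0$. Hence
$H\delta(x)\equiv0$, and so $\delta(x)\equiv0$. This proves that $\cR$ is a subcomodule.
Since $W\cR\subseteq W\mathfrak p\ne W$, it follows from (\ref{WI}) that $\cR=0$.

Thus $W^t\cong\cL^s$. By (\ref{WI}) we conclude that $\cL^s=\cL^sI=I^s$, that is,
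$I=\cL$.\qed

\mn
{\bf Theorem 12.} {\it Let $\A$ be a coquasitriangular Hopf algebra satisfying (a) or
(b).\\
(i) Let $v$ be irreducible and $\Gamma_{v,\zeta}\ne0$. Then $\Gamma_{v,\zeta}$ is
irreducible, and $(\rho,C)$ is faithful for every nonzero central $C\in\T_{v,\zeta}$. If
$\Tr A\ne0$, in particular if $\A$ is cosemisimple, then $(\rho,C_{v,\zeta})$ is
faithful.\\
(ii) Let $v$ be arbitrary, with composition factors $v_1,\dots,v_k$. Then
$(\rho,C_{v,\zeta})$ is faithful if and only if $\T_{v,\zeta}=\sum_j\T_{v_j,\zeta}$ and,
for each nonzero space $\mathcal S$ among the $\T_{v_j,\zeta}$,
$$
\sum_{j:\ \T_{v_j,\zeta}=\mathcal S}C_{v_j,\zeta}\ne0 .
$$
(iii) Let $\A$ be cosemisimple, and let the quantum tangent space $\T$ of $\Gamma$ be a
finite sum of spaces $\T_{v,\zeta}$. Then $(\rho,C)$ is faithful for some central
$C\in\T$. If $\A$ is a CQG algebra and $\Gamma$ is a $\ast$-calculus, then $C$ can be
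chosen hermitean, so that $(\pi_h,C\ang)$ is a faithful commutator representation.}

\mn
{\bf Proof.} (i): By Lemma 10 and Proposition 11, $\M=\cL$ and the calculus is
irreducible. For central $C\ne0$ the space $\cN_C$ is invariant and proper. Hence it is
zero, and Lemma 1 gives faithfulness. The value of $C_{v,\zeta}$ at $1\in\cL=\M$ is
$\Tr A$. By Schur's lemma the coinvariant elements of $M_n(\C)$ are the scalars. The
nonzero functional $\Tr(A\,\cdot\,)$ is a comodule map to the trivial comodule. If $\A$
is cosemisimple, it vanishes on all nontrivial isotypic components, and therefore
$\Tr A\ne0$.

For (ii) and (iii), let $\T_1,\dots,\T_p$ be distinct nonzero spaces of the form
$\T_{v,\zeta}$ with $v$ irreducible. Let $\M_\nu=\cL_\nu$ be the corresponding spaces of
left-invariant forms. An isomorphism $\M_\mu\to\M_\nu$ of modules and comodules maps $1$
to a nonzero scalar. Since $\omega(a)=1\cdot(a-\eps(a)1)$ in both spaces, this forces
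$\T_\mu=\T_\nu$. So the $\M_\nu$ are simple and pairwise non-isomorphic. For the calculus
with tangent space $\sum_\nu\T_\nu$, the space $\M$ embeds in $\bigoplus_\nu\M_\nu$ and
projects onto each summand. Hence $\M=\bigoplus_\nu\M_\nu$, and each invariant subspace is
a sum of some of the $\M_\nu$. A central element $C=\sum_\nu C_\nu$ has central components
$C_\nu\in\T_\nu$. It follows that
\begin{equation}\label{crit}
\cN_C=0\quad\text{if and only if}\quad C_\nu\ne0\ \text{ for all }\nu .
\end{equation}

(ii): In a basis adapted to a composition series, the matrices $A$ and $\ell_\zeta(a)$ are
block triangular, and their diagonal blocks are those of the $v_j$. Hence
$C_{v,\zeta}=\sum_jC_{v_j,\zeta}$ and $\sum_j\T_{v_j,\zeta}\subseteq\T_{v,\zeta}$. The
annihilator of $\sum_j\T_{v_j,\zeta}$ in $\M$ is a submodule on which $C_{v,\zeta}$
vanishes. So faithfulness requires $\sum_j\T_{v_j,\zeta}=\T_{v,\zeta}$. When this equality
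holds, (\ref{crit}) and Lemma 1 give the assertion.

(iii): By cosemisimplicity, $\T=\sum_\nu\T_\nu$ with $\T_\nu$ as above. By (i) each
$\T_\nu$ contains a nonzero central element, and (\ref{crit}) applies to their sum. In the
$\ast$-case, the space of central elements of $\T$ is $\ast$-invariant, so it is spanned
over $\C$ by its hermitean part. This real vector space is therefore not covered by the
finitely many proper subspaces $\{C_\nu=0\}$.\qed

\bn
{\bf 5. Examples}

\mn
{\bf Example 1.} {\it Compact Lie groups}

Let $G$ be a connected compact Lie group with left-invariant vector fields
$Y_1,\dots,Y_n$ forming a basis of its Lie algebra. Let $\gamma_1,\dots,\gamma_n$ be
hermitean Clifford matrices. The operator $F=-i\sum_kY_k\otimes\gamma_k$ is elliptic, and
$i[F,a]=\sum_k(Y_ka)\otimes\gamma_k$. This is a spectral triple which represents the
classical calculus faithfully. It satisfies the hypotheses of Theorem 8(i) and (ii), so
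these hypotheses can indeed be met in the Kac case.

\mn
{\bf Example 2.} {\it Dirac operators on $G_q$}

Neshveyev and Tuset [NT2] constructed spectral triples on $\cO(G_q)$ with faithful $\pi$.
For any such triple put $\Omega(a)=\pi(S(a_{(1)}))[F,\pi(a_{(2)})]$. The set
$\ker\eps\cap\ker\Omega$ is a right ideal. It defines a left-covariant FODC of dimension
$\dim\Omega(\cO(G_q))$, which is represented by $(\pi,F)$. By Corollary 9 this dimension
is infinite if $G$ is nontrivial. In particular, the finiteness assumption in Theorem 8
cannot be omitted.

\mn
{\bf Example 3.} {\it $SL_q(2)$ at roots of unity}

Let $q^2$ be a primitive $p$-th root of unity, $p\ge2$, and let $\zeta=\eps$. Let $v$ be
the corepresentation of $\cO(SL_q(2))$ on the component $V$ of degree $p$ of the quantum
plane, with basis $e_k=x^{p-k}y^k$, $0\le k\le p$. By the $q$-binomial formula,
$V_0=\Lin\{e_0,e_p\}$ is a subcomodule.

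Let $u$ be the fundamental corepresentation. The $L$-functionals of $u$ are triangular
([KS], 8.5). Hence, for one of the off-diagonal entries $b$ of $u$, the matrix $Y=\ell(b)$
is the product of an invertible diagonal matrix and the raising operator of $U_q(sl_2)$.
Thus $Ye_0=0$ and $Ye_k=c_k[k]_q\,e_{k-1}$ with $c_k\ne0$ for $k\ge1$. Since $\eps(b)=0$,
we have $Y\in\M$, and Lemma 10 gives $Y^{p-1}\in\M$. The matrix $Y^{p-1}$ maps $e_{p-1}$ to
a nonzero multiple of $e_0$ and annihilates the other basis vectors. So it is a nonzero
element of $\M$ which acts as zero on $V_0$ and on $V/V_0$. The first condition of
Theorem 12(ii) is violated, and $(\rho,C_{v,\eps})$ is not faithful. Thus Theorem 5(i) of
[S2], as stated for arbitrary $v$, fails for $SL_q(2)$ at every root of unity
$q\ne\pm1$.

\bn
{\bf References}

\small
\begin{list}{}{\setlength{\leftmargin}{1.5cm}\setlength{\labelwidth}{1.2cm}
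\setlength{\itemsep}{0pt}}
\item[{[BS]}] P. Baumann and F. Schmitt, Classification of bicovariant differential calculi
on quantum groups (a representation-theoretic approach), Commun. Math. Phys. 194 (1998).
\item[{[BY]}] M. Brannan and S.-G. Youn, On the similarity problem for locally compact
quantum groups, arXiv:1709.08032.
\item[{[BG]}] K. A. Brown and K. R. Goodearl, Lectures on Algebraic Quantum Groups,
Birkh\"auser, 2002.
\item[{[C]}] A. Connes, Noncommutative Geometry, Academic Press, 1994.
\item[{[D]}] M. Daws, Remarks on the quantum Bohr compactification, arXiv:1307.1412.
\item[{[FFS]}] U. Franz, A. Freslon and A. Skalski, The Gaussian part of a compact quantum
group, J. Geom. Phys. 184 (2023).
\item[{[HS]}] I. Heckenberger and K. Schm\"udgen, Classification of bicovariant differential
calculi on the quantum groups $SL_q(n+1)$ and $Sp_q(2n)$, arXiv:q-alg/9707032.
\item[{[KY]}] F. Khosravi and S.-G. Youn, Non-unitarizable representations of compact and
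discrete quantum groups, arXiv:2608.27737.
\item[{[KS]}] A. Klimyk and K. Schm\"udgen, Quantum Groups and Their Representations,
Springer, 1997.
\item[{[L]}] H. Lee, Laplacians on $q$-deformations of compact semisimple Lie groups,
arXiv:2410.00720.
\item[{[M]}] S. Majid, Classification of bicovariant differential calculi,
arXiv:q-alg/9608016.
\item[{[NT1]}] S. Neshveyev and L. Tuset, Compact Quantum Groups and Their Representation
Categories, Soc. Math. France, 2013.
\item[{[NT2]}] S. Neshveyev and L. Tuset, The Dirac operator on compact quantum groups,
arXiv:math/0703161.
\item[{[S1]}] K. Schm\"udgen, Commutator representations of differential calculi on the
quantum group $SU_q(2)$, arXiv:math/9812085.
\item[{[S2]}] K. Schm\"udgen, Commutator representations of covariant differential calculi
on quantum groups, arXiv:math/0105251.
\item[{[Sk]}] S. Skryabin, Projectivity and freeness over comodule algebras,
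arXiv:math/0610657.
\item[{[So]}] P. M. So{\l}tan, Quantum Bohr compactification, arXiv:math/0604620.
\item[{[T]}] R. Tomatsu, A characterization of right coideals of quotient type and its
application to classification of Poisson boundaries, Commun. Math. Phys. 275 (2007).
\item[{[W]}] S. L. Woronowicz, Differential calculus on compact matrix pseudogroups
(quantum groups), Commun. Math. Phys. 122 (1989).
\end{list}

\end{document}
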